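\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\newtheorem{coralph}[thmalph]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\supp}{supp}

\title{Real Homology Invariance of the Analytic Signature for Proper Co-compact Actions of Groups and Groupoids}
\author{Claude}
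\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a locally compact group or groupoid acting properly and co-compactly on oriented $n$-manifolds $X$ and $Y$. We prove that their signature operators have the same index in $K_n(C^*_{\max}(G))$ as soon as some equivariant map $Y\to X$ has positive degree and is injective on ordinary real homology up to degree $n/2$. For groups, this replaces the $G$-homotopy equivalence in Fukumoto's theorem by a condition on the underlying non-equivariant map. A map between $X$ and $Y$ is not even necessary: for a Lie group the index is determined, up to orientation, by the Borel construction over $BG$. As an application, we prove the equivariant Novikov conjecture in low degrees for unimodular groups, with no assumption on first homology.
\end{abstract}

\tableofcontents

\section*{Introduction}

The signature of a closed oriented manifold can be read off from its real cohomology ring. It is therefore preserved by every map of positive degree that is an isomorphism on real homology. For its refinements in $K$-theory, invariance is usually proved for a much smaller class of maps. The classical statement is the following.

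\begin{thm}[\cite{Kas75,KM,HS}]
An orientation preserving homotopy equivalence of closed manifolds with fundamental group $\Gamma$ preserves the index of the signature operator in $K_*(C^*(\Gamma))$.
\end{thm}

The version for proper actions was stated in \cite{BCH} and proved by Fukumoto.

\begin{thm}[{\cite[Theorem A]{Fu17}}]\label{ThmFu}
Let a second countable locally compact group $G$ act properly, co-compactly and isometrically on oriented even-dimensional manifolds $X$ and $Y$. If there is an orientation preserving $G$-homotopy equivalence $Y\to X$, then $\ind_G(\partial_X)=\ind_G(\partial_Y)$ in $K_0(C^*(G))$.
\end{thm}

Piazza and Posthuma \cite{PP} applied this to higher signatures of almost connected Lie groups, treating odd dimensions by suspension. There are parallel theorems for foliations \cite{HS}, for homotopy equivalences of Lie groupoids \cite[Section 3.4]{Ze}, and for the Roe index \cite{Sp}. All of these assume a homotopy inverse that respects the structure. For group actions this is a strong assumption, since it gives a homotopy equivalence on the fixed set of every compact subgroup.

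Weaker assumptions are known to suffice in special cases. For compact groups acting on closed manifolds, Rosenberg and Weinberger \cite{RW} work with pseudo-equivalences, that is, equivariant maps which are ordinary homotopy equivalences. For discrete $G$, real cellular chains form a finite complex of projective $\R G$-modules, so a real homology equivalence is a chain equivalence and the methods of \cite{KM,HR,BM} apply. That argument is not available for a general locally compact group.

Our setting is as follows. Let $G$ be a second countable locally compact Hausdorff groupoid with unit space $B$ and a Haar system. A $G$-manifold $X$ is a continuous family of manifolds $X_b$, $b\in B$, on which $G$ acts (Definition \ref{DfnFamily}). The family need not be locally trivial and the action need not be free. When $B$ is a point, $G$ is a group and $X$ is an ordinary manifold. We write $C^*(G)$ for the maximal $C^*$-algebra, so our equalities also hold in the reduced one.

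\begin{thmalph}\label{ThmA}
Let $X$ and $Y$ be oriented proper co-compact Riemannian $G$-manifolds with fibers of dimension $n$, even or odd. Let $f\colon Y\to X$ be a continuous equivariant map such that, for each $b\in B$,
\begin{enumerate}
\item $f_b$ has positive degree over every component of $X_b$;
\item $(f_b)_*\colon H_j(Y_b;\R)\to H_j(X_b;\R)$ is injective for $j\le n/2$.
\end{enumerate}
Then $\ind_G(\partial_X)=\ind_G(\partial_Y)\in K_n(C^*(G))$.
\end{thmalph}

The degree makes sense because $f$ is automatically proper. The homology is ordinary singular homology. Nothing is assumed about fixed sets, fundamental groups, behavior at infinity, or uniformity in $b$. The proof also shows that each $f_b$ is a real homology equivalence in all degrees. The bound $n/2$ cannot be lowered in general (Example \ref{Examples}).

The next theorem does not require a map between $X$ and $Y$.

\begin{thmalph}\label{ThmB}
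Let $X$ and $Y$ be oriented proper co-compact Riemannian $G$-manifolds with fibers of dimension $n$. Let $Z$ be a $G$-manifold of any dimension, not necessarily orientable or co-compact. Suppose that continuous equivariant maps
\[
X\xleftarrow{\ u\ }Z\xrightarrow{\ v\ }Y
\]
induce isomorphisms on $H_j(\,\cdot\,;\R)$ of all fibers for $j\le n$. Then, for the invariant orientation of $X$ obtained from that of $Y$ in Subsection \ref{SubProof}, we have $\ind_G(\partial_X)=\ind_G(\partial_Y)\in K_n(C^*(G))$.
\end{thmalph}

\begin{coralph}\label{CorC}
Let $G$ be a Lie group with countably many components, and let $X,Y$ be connected oriented proper co-compact Riemannian $G$-manifolds of dimension $n$. Suppose that some topological $G$-space admits $G$-maps to $X$ and to $Y$ that are isomorphisms on $H_j(\,\cdot\,;\R)$ for $j\le n$. Then $\ind_G(\partial_X)=\pm\ind_G(\partial_Y)$.

In particular, this holds if there is a map $EG\times_GY\to EG\times_GX$ over $BG$ that is a real homology equivalence on the fibers.
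\end{coralph}

Whenever the assembly map of a group $G$ is injective, for example when $G$ is almost connected \cite{Kas88}, these results give the corresponding equalities in $K_n^G(\underline{E}G)$. In low degrees no injectivity assumption is needed. For a group $G$, let $\Lambda(X)$ be the algebra of real forms generated by
\begin{itemize}
\item the invariant $1$-forms that are exact, and
\item the invariant $2$-forms $d\eta$ such that $g^*\eta-\eta$ is exact for all $g\in G$.
\end{itemize}
It contains the van Est images of the continuous cocycles of $G$ of degrees $1$ and $2$ (Remark \ref{RemVanEst}).

\begin{coralph}\label{CorD}
In Theorem \ref{ThmA}, let $G$ be a unimodular group, $X$ connected and $f$ smooth. Let $c_X,c_Y$ be cut-off functions and let $\mathcal L$ denote the Hirzebruch form. Then for all $\omega\in\Lambda(X)$,
\[
\int_Xc_X\,\mathcal L(TX)\wedge\omega=\int_Yc_Y\,\mathcal L(TY)\wedge f^*\omega .
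\]
\end{coralph}

This extends \cite[Corollary B]{Fu17}, which assumes a $G$-homotopy equivalence and $H_1(X;\R)=0$. The case of homotopy equivalences of closed manifolds is in \cite{Ma,HaSc}.

The main step is Proposition \ref{KeyProp}. It turns a fiberwise homological hypothesis into invariant chain homotopies on differential forms. We contract the mapping cone over compact sets, continuously in $b$, and then average one degree at a time. The averaging is modeled on the relative homological algebra of Hochschild and Mostow \cite{HM}. Poincar\'e duality supplies the upper half of the degrees, and a parametrix makes the homotopies bounded over $C^*(G)$. The last step, from chain equivalences to indices, is due to Higson and Roe \cite{HR}; we reprove it in the form needed. We do not treat non-Hausdorff groupoids, or the non-co-compact situation of \cite{Sp}.

\section{Preliminaries on proper actions}

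\subsection{Families of manifolds}

Let $r,s\colon G\to B$ be the range and source maps, and let $\lambda^b$ be the Haar measure on $r^{-1}(b)$.

\begin{dfn}\label{DfnFamily}
A \emph{family} over $B$ is a second countable locally compact Hausdorff space $M$ with a map $\rho\colon M\to B$ and an atlas of homeomorphisms over $B$ onto open subsets of $B\times\R^k$, with smooth transition maps. Throughout, \emph{smooth} means that all derivatives along the fibers exist and are jointly continuous. We put $M_b=\rho^{-1}(b)$.
\begin{itemize}
\item $M$ is a \emph{$G$-manifold} if $G$ acts on it so that $(g,x)\mapsto(g,gx)$ is a smooth map $s^*M\to r^*M$ of families over $G$. For $K\subset M$ we write $gK=g(K\cap M_{s(g)})$.
\item It is \emph{proper} if $\{g\mid gK\cap K'\ne\emptyset\}$ is compact for all compact $K,K'$. It is \emph{co-compact} if $M=GK$ for some compact $K$.
\item It is \emph{Riemannian} if the fibers carry an invariant smooth metric, and \emph{oriented} if they carry an invariant continuous orientation.
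\end{itemize}
\end{dfn}

A continuous isometric action of a group is of this kind, by the Myers--Steenrod theorem. A $G$-manifold that maps equivariantly to a proper one is proper. An equivariant map $f$ from $GK$ to a proper $G$-manifold is a proper map: if $C$ is compact, then $f^{-1}(C)$ is covered by the $gK$ with $gf(K)\cap C\neq\emptyset$.

Families have smooth partitions of unity. A proper $G$-manifold has a smooth \emph{cut-off function} $c\ge0$. This means that $\int c(g^{-1}x)\,d\lambda^{\rho(x)}(g)=1$ for all $x$, and that $\supp c\cap GK$ is compact for every compact $K$. The usual construction \cite{Tu} gives one when carried out with smooth bump functions.

\begin{lem}\label{LemTriv}
Let $U\subset M_{b_0}$ be open and relatively compact. For some neighborhood $O$ of $b_0$, the inclusion of $U$ extends to an isomorphism of the family $O\times U$ onto an open subset of $M$.
\end{lem}

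\begin{proof}
Embed $M_{b_0}$ in some $\R^N$, with tubular retraction $\pi$. Extend the embedding to a smooth map $e\colon M\to\R^N$ by a partition of unity. The map $(\rho,\pi e)$ into $B\times M_{b_0}$ is defined near $M_{b_0}$ and is the identity on that fiber. By the inverse function theorem with parameters, it is a local isomorphism at each point of $\overline U$. Being injective on the compact set $\overline U$, it is an open embedding on a neighborhood of $\overline U$. The image contains $O\times U$ for some $O$.
\end{proof}

\begin{lem}\label{LemSmooth}
Let $X$ be a proper co-compact Riemannian $G$-manifold. Every continuous equivariant map $u$ from a $G$-manifold $Z$ to $X$ is equivariantly homotopic to a smooth one.
\end{lem}

\begin{proof}
By co-compactness, the fibers of $X$ have uniformly bounded curvature and convexity radius uniformly bounded below. So by \cite[Section 1]{Kar} there is $\ep>0$ with the following property. If $\mu$ is a probability measure on an $\ep$-ball in a fiber, the vector field $x\mapsto\int\exp_x^{-1}(y)\,d\mu(y)$ has a unique zero in the concentric $2\ep$-ball, which is strongly convex, and this zero is non-degenerate.

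Choose a locally finite partition of unity $\{\varphi_i\}$ on $Z$ and continuous local sections $x_i$ of $X\to B$ such that $\operatorname{dist}(u(z),x_i(\rho(z)))<\ep$ on $\supp\varphi_i$. For a cut-off function $c$ on $Z$, put
\[
\mu_z=\sum_i\int(c\varphi_i)(g^{-1}z)\,\delta_{g x_i(s(g))}\,d\lambda^{\rho(z)}(g).
\]
This is a probability measure on the $\ep$-ball about $u(z)$, and $\mu_{gz}=g_*\mu_z$. The associated vector field is smooth in $(z,x)$. Hence its zero $\tilde u(z)$ is equivariant, and smooth by the implicit function theorem. Short geodesics give the homotopy.
\end{proof}

\subsection{Operators and their averages}

Let $\Omega(M)$ be the complex of smooth fiberwise forms and $\Omega_c(M)$ the subcomplex with compact supports. Every form on a fiber extends to $M$. An element $g$ acts by $(g^{-1})^*\colon\Omega(M_{s(g)})\to\Omega(M_{r(g)})$. For compact $K\subset M$ and $\alpha\in\Omega(M_b)$, let $\|\alpha\|_{K,k}$ be the $C^k$-norm of $\alpha$ on $K\cap M_b$, for some smooth fiber metric.

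\begin{dfn}
An \emph{operator} $P\colon\Omega(M)\to\Omega(N)$ is a collection of linear maps $P_b\colon\Omega(M_b)\to\Omega(N_b)$ that sends $\Omega(M)$ into $\Omega(N)$ and has the following property. For every compact $K\subset N$ and every $k$ there are a compact $K'\subset M$ and constants $k',C$ with
\begin{equation}\label{EqControl}
\|P_b\alpha\|_{K,k}\le C\|\alpha\|_{K',k'}\qquad\text{for all $b$ and all }\alpha\in\Omega(M_b).
\end{equation}
We say that $K'$ \emph{controls} $P$ over $K$. The operator is \emph{invariant} if $gP_{s(g)}=P_{r(g)}g$ for all $g$. For invariant chain maps, $P\simeq P'$ means that $P-P'=dh+hd$ for an invariant operator $h$.
\end{dfn}

Examples are $d$, pull-back by any smooth map over $B$, and properly supported smoothing operators. The last are given by smooth kernels on $N\times_BM$ whose support projects properly to both factors. Operators can be composed, and $\simeq$ is compatible with composition. No $L^2$-boundedness is required.

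\begin{lem}\label{LemParam}
An operator $P$ remains an operator after pulling back the families along a continuous map $B'\to B$ of second countable locally compact Hausdorff spaces. If $M'$ is another family and $\alpha(x,x')$ is smooth on $M\times_BM'$, then applying $P$ in the variable $x$ gives a smooth form on $N\times_BM'$.
\end{lem}

\begin{proof}
Let $\alpha=(\alpha_t)_{t\in B'}$ be smooth on $B'\times_BM$. Fix $t_0$ and extend $\alpha_{t_0}$ to $\beta\in\Omega(M)$. Writing $b(t)$ for the image of $t$, we have $\|\alpha_t-\beta_{b(t)}\|_{K',k'}\to0$ as $t\to t_0$. By \eqref{EqControl} and the smoothness of $P\beta$, all fiber derivatives of $P\alpha$ are continuous at points over $t_0$. The estimates pull back directly. For the second assertion take $B'=M'$. Derivatives in $x'$ commute with $P_b$, since difference quotients converge in $C^\infty$.
\end{proof}

Let $M,N$ be $G$-manifolds, with $N$ proper and $c$ a cut-off function on $N$. As in \cite{CM}, put
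\[
\Av(cP)_b=\int g\,(cP)_{s(g)}\,g^{-1}\,d\lambda^b(g).
\]
We use the same notation with a compactly supported function in place of $c$. Over a compact subset of $N$, only a compact set of $g$ contributes. Thus Lemma \ref{LemParam}, applied to $s\colon G\to B$, shows that $\Av(cP)$ is an operator. It is invariant, and for invariant $P'$ we have
\begin{equation}\label{EqAv}
\Av(cP')=P',\qquad \Av(cP)P'=\Av(cPP').
\end{equation}

\begin{lem}\label{LemSupport}
Let $M,N$ be proper, $N$ co-compact, and $P\colon\Omega(M)\to\Omega(N)$ invariant. Then $P$ and all $P_b$ preserve compactness of supports. If $S$ is an invariant properly supported smoothing operator on $M$, then $PS$ is also properly supported and smoothing.
\end{lem}

\begin{proof}
Write $N=GK$ and let $K'$ control $P$ over $K$. By invariance, $P\alpha$ vanishes on $gK$ unless $\supp\alpha$ meets $gK'$. Properness gives the first claim. The kernel of $PS$ is obtained by applying $P$ to the kernel of $S$, so it is smooth by Lemma \ref{LemParam}. If $K''$ controls $PS$ over $K$, this kernel is supported in $G(K\times_BK'')$, which projects properly to both factors.
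\end{proof}

\section{Perturbation arguments}

In this section $A$ is any $C^*$-algebra. The arguments follow \cite{HR}.

\subsection{Signature complexes}

\begin{dfn}
An $n$-dimensional \emph{signature complex} consists of a countably generated Hilbert $A$-module $\E=\bigoplus_{p=0}^n\E^p$, a dense graded subspace $\Omega$, and the following data.
\begin{enumerate}
\item Formally adjoint maps $d,d^*\colon\Omega\to\Omega$ of degrees $1,-1$, with $d^2=0$, such that the closure $D$ of $d+d^*$ is regular and self-adjoint with compact resolvent.
\item A self-adjoint unitary $\tau$ that preserves $\Omega$, maps $\E^p$ to $\E^{n-p}$, and satisfies $\tau d+d^*\tau=0$.
\end{enumerate}
For even $n$, $\ind(\E)\in K_0(A)$ is the index of $D$ with the grading $\tau$. For odd $n$, let $\partial$ be the restriction of $iD\tau$ to $\E^{\rm ev}$. Then $\ind(\E)\in K_1(A)$ is the class of the Cayley transform $(\partial+i)(\partial-i)^{-1}$.
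\end{dfn}

An adjointable map between signature complexes is \emph{admissible} if it and its adjoint preserve the dense subspaces. In this section all chain maps and homotopies are admissible. Put $P^\dagger=\tau P^*\tau$. This is the adjoint for the form $\langle\xi,\tau\eta\rangle$. Since $d^\dagger=-d$, the operation $\dagger$ preserves chain maps and homotopy. A \emph{self-dual equivalence} is a chain homotopy equivalence $F\colon\E\to\E$ with $F^\dagger=F$. In that case $\tau F$ is self-adjoint.

\begin{lem}
If $F$ is a self-dual equivalence, then $D\pm\tau F$ are invertible.
\end{lem}

\begin{proof}
Let $1-F'F=d\phi+\phi d$ and $1-FF'=d\psi+\psi d$, with $F'$ a chain map. Put
\[
\delta_0=\mat d0F{-d},\qquad k_0=\mat\phi{F'}0{-\psi}.
\]
Then $U=\delta_0k_0+k_0\delta_0$ is lower triangular, with diagonal entries $1$ and off-diagonal entry $F\phi-\psi F$. It commutes with $\delta_0$, so $k_0U^{-1}$ is an admissible contraction of $\delta_0$. Conjugating by $\operatorname{diag}(1,\tau)$, we obtain
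\[
\delta=\mat d0{\tau F}{d^*},\qquad\delta^2=0,\qquad\delta k+k\delta=1,
\]
with $k$ admissible. For $\xi\in\Omega\oplus\Omega$ we have $\langle\xi,\xi\rangle=\langle\delta^*\xi,k\xi\rangle+\langle k^*\xi,\delta\xi\rangle$ and $\langle\delta\xi,\delta^*\xi\rangle=0$. Hence $\|\xi\|\le2\|k\|\,\|(\delta+\delta^*)\xi\|$. Taking $\xi=(\zeta,\pm\zeta)$ shows that $D\pm\tau F$ are bounded below on a core. They are regular and self-adjoint, so they are invertible by functional calculus.
\end{proof}

Let $P_+$ denote the positive spectral projection. For self-dual equivalences $F_0,F_1$ put $D_i=D+\tau F_i$ and
\[
[F_0,F_1]=
\begin{cases}
[P_+(D_0)]-[P_+(D_1)]\in K_0(A),&n\text{ even},\\
[D_0D_1^{-1}|_{\E^{\rm ev}}]\in K_1(A),&n\text{ odd}.
\end{cases}
\]
For odd $n$ both $D_i$ reverse the parity of the degree, so the restriction makes sense. We have $D_0D_1^{-1}=1+\tau(F_0-F_1)D_1^{-1}$ and
\[
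P_+(D_0)-P_+(D_1)=\frac1{2\pi}\int_\R(D_0+it)^{-1}\tau(F_1-F_0)(D_1+it)^{-1}\,dt .
\]
Since the resolvents are compact, $[F_0,F_1]$ is well defined. It is constant along norm continuous paths of self-dual equivalences, and $[F,F]=0$. Set $\Sgn(F)=[F,-F]$. This is additive under direct sums, and $\Sgn(-F)=-\Sgn(F)$. It vanishes if $F$ can be joined to $-F$ by such a path.

\begin{lem}
$\Sgn(1)=\ind(\E)$.
\end{lem}

\begin{proof}
For odd $n$ we have $(D+\tau)(D-\tau)^{-1}=(iD\tau+i)(iD\tau-i)^{-1}$. For even $n$ let $\Theta=\arctan D$, which anticommutes with $\tau$. Then $2P_+(D\pm\tau)-1=\pm e^{\pm\Theta\tau}\tau$. Conjugation by the unitary $e^{\Theta\tau/2}$ takes these two involutions to
\[
e^{2\Theta\tau}\tau=\big((1-D^2)\tau+2D\big)(1+D^2)^{-1}\qquad\text{and}\qquad-\tau .
\]
Their positive projections are the projection onto the graph of $D^+\colon\E^+\to\E^-$ and the projection onto $\E^-$. The difference of these is the index of $D$.
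\end{proof}

\subsection{Invariance under chain equivalences}

\begin{prop}\label{PropRotation}
Let $T\colon\E_1\to\E_2$ be a chain map of $n$-dimensional signature complexes. If $T^\dagger T$ and $TT^\dagger$ are homotopic to the identity, then $\ind(\E_1)=\ind(\E_2)$.
\end{prop}

\begin{proof}
On $\E_1\oplus\E_2$ we have $\Sgn(\operatorname{diag}(1,-1))=\ind(\E_1)-\ind(\E_2)$. Join $\operatorname{diag}(1,-1)$ linearly to $\operatorname{diag}(T^\dagger T,-1)$, and continue along
\[
\mat{T^\dagger}001\mat{\cos t}{\sin t}{\sin t}{-\cos t}\mat T001,\qquad0\le t\le\pi/2 .
\]
All these maps are self-dual equivalences. The endpoint is joined to its negative by the self-dual equivalences
\[
\mat0{e^{-it}T^\dagger}{e^{it}T}0,\qquad0\le t\le\pi .
\]
So its signature is zero.
\end{proof}

\section{Invariant chain homotopies}

In this section we use real forms. The resulting operators extend to complex forms and commute with conjugation.

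\begin{prop}\label{KeyProp}
Let $v\colon Z\to Y$ be a smooth equivariant map of proper $G$-manifolds and let $m\ge0$. Suppose that each $v_b$ induces an isomorphism on $H_j(\,\cdot\,;\R)$ for $j\le m$ and a surjection for $j=m+1$. Then there are invariant operators $R\colon\Omega(Z)\to\Omega(Y)$ of degree $0$, and $h,h'$ of degree $-1$, such that
\begin{align*}
dR=Rd,\qquad1-v^*R&=dh+hd&&\text{on }\Omega^j(Z),\ j\le m,\\
1-Rv^*&=dh'+h'd&&\text{on }\Omega^j(Y),\ j\le m+1 .
\end{align*}
\end{prop}

Consider the mapping cone
\[
C^j=\Omega^j(Y)\oplus\Omega^{j-1}(Z),\qquad\delta(\alpha,\beta)=(d\alpha,\ v^*\alpha-d\beta),
\]
whose elements we regard as forms on $Y\sqcup Z$. We first contract it over a compact set, ignoring the action. The restriction to compact sets matters, because the topology of the fibers may jump with $b$.

\begin{lem}\label{LemLocal}
For every compact $K\subset Y\sqcup Z$ there is an operator $k$ of degree $-1$ on $C$ with the following property. For all $b$ and all $\gamma\in C_b^j$ with $j\le m+1$, the equality $(\delta k+k\delta)\gamma=\gamma$ holds near $K\cap(Y_b\sqcup Z_b)$.
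\end{lem}

\begin{proof}
Enlarge $K$ so that $v(K\cap Z)\subset K$. Functions on $B$ commute with $\delta$. By a partition of unity over the compact set $\rho(K)$, it therefore suffices to construct $k_b$ for $b$ near a given $b_0$.

\emph{The fiber over $b_0$.} Exhaust $Z_{b_0}$ and $Y_{b_0}$ by increasing sequences $Z_{(i)}$ and $Y_{(i)}$ of compact codimension zero submanifolds with boundary. Arrange that $v(Z_{(i)})\subset\operatorname{int}Y_{(i)}$, and that the part of $K$ over $b_0$ lies in the interior of $Y_{(1)}\sqcup Z_{(1)}$. Let $C_{(i)}$ be the cone of $v_{b_0}^*\colon\Omega(Y_{(i)})\to\Omega(Z_{(i)})$.

By de Rham's theorem, $H^j(C_{(i)})$ is dual to the $j$-th relative homology of the map $Z_{(i)}\to Y_{(i)}$. These homology groups are finite dimensional, and by hypothesis their direct limit is zero for $j\le m+1$. After passing to a subsequence, the restriction $\operatorname{res}\colon C_{(2)}\to C_{(1)}$ is therefore zero on $H^j$ for $j\le m+1$.

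The de Rham complex of a compact manifold with boundary is homotopy equivalent to its cohomology, by maps and homotopies continuous in the $C^\infty$-topology. This is Hodge theory with absolute boundary conditions \cite[Chapter 5, \S9]{Ta}. It follows that $C_{(i)}$ is continuously homotopy equivalent to a finite dimensional complex, and hence to $H^*(C_{(i)})$. Thus $\operatorname{res}$ is continuously homotopic to a map that factors through $H^*(\operatorname{res})$. We obtain a continuous $\kappa\colon C_{(2)}\to C_{(1)}$ with
\[
\operatorname{res}=\delta_{b_0}\kappa+\kappa\delta_{b_0}\qquad\text{in degrees}\le m+1 .
\]

\emph{Nearby fibers.} Use Lemma \ref{LemTriv} to trivialize the families near $Y_{(2)}$ and $Z_{(2)}$. For $b$ near $b_0$, short geodesics in $Y_{b_0}$ give a homotopy from $v_{b_0}$ to $v_b$ that maps $Z_{(i)}\times[0,1]$ into $Y_{(i)}$ for $i=1,2$. Integration along it gives maps $I_b\colon\Omega^j(Y_{(i)})\to\Omega^{j-1}(Z_{(i)})$ with
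\[
v_b^*-v_{b_0}^*=dI_b+I_bd .
\]
They are continuous in $b$ and compatible with restriction. The automorphism $\Phi_b(\alpha,\beta)=(\alpha,\beta-I_b\alpha)$ satisfies $\delta_{b_0}\Phi_b=\Phi_b\delta_b$. Hence $\kappa_b=\Phi_b^{-1}\kappa\Phi_b$ satisfies $\operatorname{res}=\delta_b\kappa_b+\kappa_b\delta_b$ in degrees $\le m+1$.

Choose a smooth $\chi$ supported in the interior of $Y_{(1)}\sqcup Z_{(1)}$ and equal to $1$ near the part of $K$ over $b_0$. For $b$ near $b_0$ it also equals $1$ near the part of $K$ over $b$. Put
\[
k_b\gamma=\chi\,\kappa_b\big(\gamma|_{Y_{(2)}\sqcup Z_{(2)}}\big).
\]
This preserves smooth families and satisfies \eqref{EqControl} locally uniformly in $b$, because $\kappa$ is a fixed continuous map. Since $v(K\cap Z)\subset K$, the factor $\chi$ does not affect the required identity near $K$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{KeyProp}]
We construct invariant operators $\sigma^j\colon C^j\to C^{j-1}$ such that
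\begin{equation}\label{EqContraction}
\delta\sigma^j+\sigma^{j+1}\delta=1\quad\text{on }C^j,\qquad j\le m+1 .
\end{equation}
Put $\sigma^j=0$ for $j\le0$. Suppose that $\sigma^j$ has been constructed for some $j\le m+1$, with \eqref{EqContraction} valid below degree $j$. The operator $P=1-\delta\sigma^j$ on $C^j$ is invariant, and on $C^{j-1}$ we have
\[
P\delta=\delta-\delta(1-\delta\sigma^{j-1})=0 .
\]
Take a locally finite partition of unity $\{\varphi_i\}$ on $Y\sqcup Z$ with compact supports. Let $K_i$ control $P$ over $\supp\varphi_i$, and let $k_i$ be given by Lemma \ref{LemLocal} for $K_i$. On $C^j$ we then have
\[
\varphi_iPk_i\delta=\varphi_iP(1-\delta k_i)=\varphi_iP .
\]
For a cut-off function $c$ on $Y\sqcup Z$, define
\[
\sigma^{j+1}=\Av\Big(c\sum_i\varphi_iPk_i\Big).
\]
By \eqref{EqAv}, $\sigma^{j+1}\delta=\Av(cP)=P$, which is \eqref{EqContraction} in degree $j$.

Put $\sigma^j=0$ for $j>m+2$, and write $\sigma(\alpha,\beta)=(h'\alpha+R\beta,\ w\alpha-h\beta)$. Applying \eqref{EqContraction} to $(0,\beta)$ gives the first two identities of the proposition. Applying it to $(\alpha,0)$ gives the third.
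\end{proof}

\section{$G$-signature}

\subsection{Description of the analytic $G$-index}

Let $X$ be a proper co-compact Riemannian $G$-manifold with cut-off function $c$, and let $V$ be a smooth Hermitian $G$-bundle on $X$. Write $(\cdot,\cdot)$ for the fiberwise $L^2$-product. For $\xi,\eta\in C_c^\infty(X;V)$ and $a\in C_c(G)$, put
\[
\langle\xi,\eta\rangle(g)=(\xi_{r(g)},\,g\eta_{s(g)}),\qquad(\xi a)_b=\int g\xi_{s(g)}\,a(g^{-1})\,d\lambda^b(g).
\]
The completion is a Hilbert $C^*(G)$-module $\E(V)$; positivity is checked below. For a group it is the module of \cite{Kas16,Fu17}. The modular function $\Delta$ appearing there is absorbed by the identification $a\mapsto\Delta^{-1/2}a$ of the two convolution algebras.

We use the calculus of continuous families of fiberwise pseudodifferential operators \cite{AS,Pa}. Let $\Psi^k$ be the space of invariant properly supported ones of order $k$. They are operators in our sense, and they are closed under composition and formal adjoints. The average of a compactly supported family of order $k$ lies in $\Psi^k$. The following facts are standard in various settings \cite{Kas16,Pa,Va}. We include a proof for the maximal completion; the argument for (2) is that of \cite{Va}.

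\begin{lem}\label{LemAnalysis}
\begin{enumerate}
\item Elements of $\Psi^{-1}$ extend to compact operators on $\E(V)$.
\item Let $D$ be an invariant, formally self-adjoint, fiberwise elliptic differential operator of order one. Then $D$ has a two-sided parametrix in $\Psi^{-1}$. Its closure on $\E(V)$ is regular and self-adjoint, with compact resolvent.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal H$ be the Hilbert $C_0(B)$-module with fibers $L^2(X_b;V)$. For real $\chi\in C_c(X)$, put $(J_\chi\xi)(g)=\chi\cdot g\xi_{s(g)}$. By properness this is a compactly supported section of $r^*\mathcal H$, and so an element of $\mathcal H\otimes_{C_0(B)}C^*(G)$. If $P$ is the identity or has a continuous compactly supported kernel, then
\begin{equation}\label{EqCompress}
\begin{split}
\langle J_\chi\xi,(P\otimes1)J_\chi\eta\rangle(g)&=\int(\chi\,h^{-1}\xi,\ P\chi\,h^{-1}g\eta)\,d\lambda^{r(g)}(h)\\
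&=\langle\xi,\Av(\chi P\chi)\eta\rangle(g).
\end{split}
\end{equation}
Taking $P=1$ and $\chi=\sqrt c$ proves that the inner product is positive. For general $\chi$, the function $\Av(\chi^2)$ is invariant and bounded. Multiplication by it is intertwined by $J_{\sqrt c}$ with a bounded multiplication operator on $\mathcal H$. Hence $J_\chi$ is bounded.

(1) Suppose first that $L\in\Psi^{-1}$ has a continuous kernel. Then $P=cL$ is compactly supported, and $L=\Av(\chi P\chi)$ for a suitable smooth $\chi$. On $\mathcal H$, the operator $P$ is a norm limit of finite sums of operators $\theta_{\alpha,\beta}=\alpha(\beta,\cdot)$ with $\alpha,\beta\in C_c^\infty(X;V)$. Now $\Av(\chi\theta_{\alpha,\beta}\chi)$ is the rank one operator $\chi\alpha\langle\chi\beta,\cdot\rangle$ on $\E(V)$. By \eqref{EqCompress}, $L$ is bounded and compact.

For arbitrary $L\in\Psi^{-1}$, a high power $(L^*L)^{2^k}$ has a continuous kernel. Repeated use of $\|L\xi\|^2\le\|\xi\|\,\|L^*L\xi\|$ shows that $L$ is bounded, and the same holds for $L^*$. Since a power of $L^*L$ is compact, so is $L$.

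(2) Let $N_0$ be a properly supported parametrix of $D$, and put $N=\Av(cN_0)$. Then $ND=1-S_0$ with $S_0\in\Psi^{-\infty}$. Since $N^*$ is a right parametrix, we also have $DN-1\in\Psi^{-\infty}$. By (1),
\[
\mat{S_0}N{DS_0}{DN}
\]
is adjointable on $\E(V)\oplus\E(V)$. It maps into the graph of the closure $\overline D$ and is the identity on that graph. So the graph is orthogonally complemented, and $\overline D$ is regular \cite[Theorem 3.2 and Proposition 9.5]{La}.

Let $\xi$ be in the domain of the adjoint of $\overline D$, with image $\eta$. Testing against $N^*\zeta$ for $\zeta\in C_c^\infty(X;V)$ gives $\xi=S_0\xi+N\eta$, which lies in the domain of $\overline D$. Thus $\overline D$ is self-adjoint. Finally, $(\overline D\pm i)^{-1}=(S_0+N\overline D)(\overline D\pm i)^{-1}$ is compact.
\end{proof}

Applied to a disjoint union, (1) also covers invariant properly supported smoothing operators between two such manifolds.

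Now let $X$ be oriented, with fibers of dimension $n$, and let $V$ be the bundle of complex fiberwise forms. On $p$-forms put $\tau=i^{p(p-1)+\lfloor n/2\rfloor}\,*$. Then $\tau^*=\tau$, $\tau^2=1$ and $\tau d+d^*\tau=0$. So $\E_X=\E(V)$, with the subspace $\Omega_c(X)$, is a signature complex. Its index is the $G$-index $\ind_G(\partial_X)$ of the signature operator.

The operation $\dagger$ is the formal adjoint for the fiberwise form
\[
q_X(a,a')=(a,\tau a')=\theta_p\int_{X_b}\bar a\wedge a',\qquad\deg a=p,\quad\deg a'=n-p .
\]
Here $\theta_p$ is a constant of modulus one depending only on $p$ and $n$. Stokes' theorem and $d^\dagger=-d$ give $\theta_{p+1}=(-1)^p\theta_p$.

\begin{lem}\label{LemBounded}
There are $Q\in\Psi^{-1}$ of degree $-1$ and a chain map $S\in\Psi^{-\infty}$ on $X$ with $1-S=dQ+Qd$.

Moreover, let $P\in1+\Psi^{-\infty}$ be a chain map, and suppose that $P=dh+hd$ in degrees $\le m$ for some invariant operator $h$. Then the same holds with $h$ replaced by an element of $\Psi^{-1}$.
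\end{lem}

\begin{proof}
Let $N$ be the parametrix of $d+d^*$. Then $N^2$ is a parametrix of the Laplacian, so it commutes with $d$ modulo $\Psi^{-\infty}$. Let $Q$ be the component of degree $-1$ of $d^*N^2$. Then $S=1-dQ-Qd$ is smoothing.

For the second claim put $\phi=PQ+hS$, which lies in $\Psi^{-1}$ by Lemma \ref{LemSupport}. In degrees $\le m$ we have $d\phi+\phi d=P(1-S)+PS=P$.
\end{proof}

\subsection{Proof of Theorems \ref{ThmA} and \ref{ThmB}}\label{SubProof}

We treat the two theorems together. Let $X,Y$ be oriented proper co-compact Riemannian $G$-manifolds with fibers of dimension $n$. Let $u\colon Z\to X$ and $v\colon Z\to Y$ be smooth equivariant maps. Assume that every $v_b$ is an isomorphism on $H_j(\,\cdot\,;\R)$ for $j\le n$.

Since $H_{n+1}(Y_b;\R)=0$, Proposition \ref{KeyProp} applies to $v$ with $m=n$. Fix the resulting $R,h,h'$. If $v$ is the identity, take $R=1$ and $h=h'=0$. As $\Omega(Y)$ vanishes above degree $n$, the operator $R$ is a chain map in all degrees. Put
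\[
T_0=Ru^*\colon\Omega(X)\to\Omega(Y).
\]

By Lemma \ref{LemSupport}, $\omega\mapsto\int_{Y_b}T_0\omega$ is defined on $\Omega_c^n(X_b)$ and vanishes on $d\Omega_c^{n-1}(X_b)$. So there is a unique real function $\nu$ on $X$, locally constant on each fiber, with
\[
\int_{Y_b}T_0\omega=\int_{X_b}\nu\,\omega\qquad\text{for }\omega\in\Omega_c^n(X_b).
\]
It is invariant. It is also continuous, as one sees by taking for $\omega$ a bump form in a chart of $X$. We call $\nu$ the \emph{degree}. When $v$ is the identity, it is the usual degree of $u_b$.

\begin{prop}\label{PropPairing}
With $S$ as in Lemma \ref{LemBounded}, $T_0S$ is an invariant properly supported smoothing operator, and $(T_0S)^\dagger T_0S\simeq\nu$.
\end{prop}

\begin{proof}
The first claim is Lemma \ref{LemSupport}. Put $H=hu^*$, so that $u^*-v^*T_0=dH+Hd$ on all of $\Omega(X)$. For forms $a,a'$ on $X_b$ with $\deg a=p$, set
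\[
\eta(a,a')=Ha\wedge u^*a'+(-1)^p\,v^*T_0a\wedge Ha' .
\]
The Leibniz rule gives
\begin{equation}\label{EqLeibniz}
u^*(a\wedge a')-v^*(T_0a\wedge T_0a')=d\eta(a,a')+\eta(da,a')+(-1)^p\eta(a,da').
\end{equation}

Write $Y=GK$ with $K$ compact. The bilinear map $R\eta$ is invariant and is composed of operators and wedge products. So there is a compact $K'\subset X$ such that
\begin{equation}\label{EqBiSupport}
R\eta(a,a')=0\text{ on }gK\quad\text{unless both $\supp a$ and $\supp a'$ meet }gK'.
\end{equation}
In particular, $R\eta(a,a')$ has compact support if $a$ or $a'$ does. In that case put $\beta(a,a')=\int_{Y_b}R\eta(a,a')$ when $\deg a+\deg a'=n+1$.

Now let $\deg a+\deg a'=n$, with $a$ or $a'$ compactly supported. Apply $R$ to \eqref{EqLeibniz} and integrate. On $n$-forms we have $1-Rv^*=dh'$, and $h'$ preserves compact supports. By Stokes' theorem,
\begin{equation}\label{EqPairing}
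\int_{X_b}\nu\,a\wedge a'-\int_{Y_b}T_0a\wedge T_0a'=\beta(da,a')+(-1)^p\beta(a,da').
\end{equation}

Define $\phi$, of degree $-1$, by
\[
q_X(a,\phi a')=(-1)^p\theta_p\,\beta(\overline{Sa},Sa'),\qquad p=\deg a .
\]
The right side is given by the kernel $(x,x')\mapsto\beta(\overline{S(\cdot,x)},S(\cdot,x'))$, up to the constants. This kernel is invariant, and it is smooth by Lemma \ref{LemParam} and \eqref{EqBiSupport}. By \eqref{EqBiSupport} and the proper support of $S$, it is supported in $G(K''\times_BK'')$ for a compact $K''$. Thus $\phi\in\Psi^{-\infty}$.

Insert $\overline{Sa}$ and $Sa'$ in \eqref{EqPairing} and multiply by $\theta_p$. Using $\theta_{p+1}=(-1)^p\theta_p$, we get
\[
q_X\big(a,(S^\dagger\nu S-(T_0S)^\dagger T_0S)a'\big)=-q_X(da,\phi a')+q_X(a,\phi\,da').
\]
Hence $S^\dagger\nu S-(T_0S)^\dagger T_0S=d\phi+\phi d$. Finally, $\nu$ is an invariant chain map, and $S\simeq1\simeq S^\dagger$. So $S^\dagger\nu S\simeq\nu$.
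\end{proof}

We record one more formula. Suppose that Proposition \ref{KeyProp} applies to $u$ for some $m\le n$, giving operators $R_1,h_1$ in place of $R,h$. Put $T_1=R_1v^*$ and $h_2=h'+Rh_1v^*$. Since $1-T_0T_1=(1-Rv^*)+R(1-u^*R_1)v^*$, we have
\begin{equation}\label{EqRightInverse}
dT_1=T_1d,\qquad1-T_0T_1=dh_2+h_2d\qquad\text{on }\Omega^j(Y),\ j\le m .
\end{equation}

\begin{thm}\label{ThmGeneral}
In the situation above, suppose that $\nu>0$ and that each $u_b$ is injective on $H_j(\,\cdot\,;\R)$ for $j\le n/2$. Then $T_0$ is a chain homotopy equivalence through invariant operators, and $\ind_G(\partial_X)=\ind_G(\partial_Y)$.
\end{thm}

\begin{proof}
Put $T=T_0S\nu^{-1/2}$. This is an invariant properly supported smoothing chain map. By Proposition \ref{PropPairing},
\[
T^\dagger T\simeq1 .
\]
The factor $S\nu^{-1/2}$ is invertible on cohomology, so $u_b^*$ is injective on de Rham cohomology. Dually, $u_b$ is surjective on real homology in every degree. Therefore Proposition \ref{KeyProp} applies to $u$ with $m=\lfloor n/2\rfloor$, and \eqref{EqRightInverse} holds for this $m$.

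Let $\Pi=1-TT^\dagger$. Then $\Pi^\dagger=\Pi$, $\Pi^2\simeq\Pi$ and $\Pi T\simeq0$. Since $T_0\simeq T\nu^{1/2}$, we can write $\Pi T_0=dw+wd$ with $w$ invariant. By \eqref{EqRightInverse}, in degrees $\le m$ we have
\[
\Pi=\Pi T_0T_1+d\Pi h_2+\Pi h_2d=d(wT_1+\Pi h_2)+(wT_1+\Pi h_2)d .
\]
By Lemma \ref{LemBounded} on $Y$, there is $\phi\in\Psi^{-1}$ such that the chain map
\[
\Pi_1=\Pi-d\phi-\phi d\in\Psi^0
\]
vanishes in degrees $\le m$. Then $\Pi_1^\dagger$ vanishes in degrees $\ge n-m$. These two ranges cover all degrees, so $\Pi_1\Pi_1^\dagger=0$. Both factors are homotopic to $\Pi$. Consequently
\[
\Pi\simeq\Pi^2\simeq\Pi_1\Pi_1^\dagger=0 ,
\]
that is, $TT^\dagger\simeq1$. So $T$, and with it $T_0$, is a homotopy equivalence.

By Lemma \ref{LemBounded}, the homotopies $T^\dagger T\simeq1$ and $TT^\dagger\simeq1$ can be chosen in $\Psi^{-1}$. By Lemma \ref{LemAnalysis}, they and $T$ are admissible on the Hilbert modules. Proposition \ref{PropRotation} gives the equality of the indices.
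\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemma \ref{LemSmooth} we may take $f$ smooth. The homotopy is equivariant and $Y\times[0,1]$ is co-compact, so the homotopy is proper and the degree does not change. Apply Theorem \ref{ThmGeneral} with $Z=Y$, $v=\mathrm{id}$ and $u=f$. Here $T_0=f^*$, so we also find that each $f_b$ is a real homology equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Take $u$ and $v$ smooth by Lemma \ref{LemSmooth}. We claim that $\nu$ vanishes nowhere.

Let $C$ be a component of $X_b$. Since $u_b$ and $v_b$ are bijective on components, there is a component $C'$ of $Y_b$ with $u^*1_C=v^*1_{C'}$. Then $T_01_C=Rv^*1_{C'}=1_{C'}$. Taking $a=1_C$ in \eqref{EqPairing} gives
\[
\nu|_C\int_C\omega=\int_{C'}T_0\omega\qquad\text{for }\omega\in\Omega_c^n(X_b).
\]
Now \eqref{EqRightInverse} holds with $m=n$. Choose $\omega'\in\Omega_c^n(Y_b)$ with $\int_{C'}\omega'=1$, and put $\omega=T_1\omega'$. By Lemma \ref{LemSupport}, $\omega$ and $h_2\omega'$ have compact support. So the right side equals $\int_{C'}(\omega'-dh_2\omega')=1$, and $\nu|_C\ne0$.

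The set $\{\nu<0\}$ is thus open, closed and invariant. Reverse the orientation of $X$ on it; this is the orientation meant in the theorem. The degree becomes $|\nu|$, and Theorem \ref{ThmGeneral} applies.
\end{proof}

\begin{exa}\label{Examples}
(1) Let $N$ be a closed $(2k-1)$-connected $4k$-manifold with non-zero signature. A degree one map $N\to S^{4k}$ is injective on $H_j$ for $j<2k$ but changes the index. Its product with $\R$, for $G=\Z$, changes the index in $K_1(C^*(\Z))$. So the top degree $\lfloor n/2\rfloor$ cannot be omitted from Theorem \ref{ThmA} when $n=4k$ or $4k+1$.

(2) Let $P_k$ be $\C P^2$ with the circle action of weights $(0,k,2k)$. Raising the coordinates to the $k$-th power is an equivariant real homology equivalence $P_1\to P_k$. Let $M$ be an oriented proper co-compact Riemannian manifold for a group $G'$, and put $G=G'\times U(1)$. Theorem \ref{ThmB} applies to $M\times P_2\leftarrow M\times P_1\to M\times P_3$. There is no surjective equivariant map between the two ends, because the circle acts on them with kernels $\Z/2$ and $\Z/3$.

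(3) Let $(M,\mathcal F)$ be a closed foliated manifold with Hausdorff holonomy groupoid $G$. Let $\varphi\colon M'\to M$ be transverse to $\mathcal F$, with $M'$ closed and of the same dimension, and let $\mathcal F$ and $\varphi^*\mathcal F$ be oriented. Take $X=G$ and $Y=\{(g,x')\mid s(g)=\varphi(x')\}$. Theorem \ref{ThmA} identifies the two longitudinal signature classes in $K_*(C^*(G))$ under a homological condition over each holonomy cover. No leafwise homotopy inverse is required.
\end{exa}

\subsection{Proof of Corollary \ref{CorC}}

Let $Z$ be the given $G$-space. By Theorem \ref{ThmB}, it suffices to find a smooth $G$-manifold with a $G$-map to $Z$ that is an isomorphism on $H_j(\,\cdot\,;\R)$ for $j\le n$.

Choose a weak equivalence $L\to EG\times_GZ$ from a CW complex. Let $P\to L$ be the pull-back of the principal bundle $EG\times Z\to EG\times_GZ$. The resulting $G$-map $P\to Z$ is a weak equivalence. For $j\le n$, the space $H_j(P)\cong H_j(X)$ has countable dimension. So does $H_j(P|_{L'})$ for each countable subcomplex $L'$.

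Singular chains have compact support. We can therefore choose countable subcomplexes $L_0\subset L_1\subset\cdots$ such that, for $j\le n$, the map $H_j(P|_{L_0})\to H_j(P)$ is onto, and the kernel of $H_j(P|_{L_i})\to H_j(P)$ dies in $H_j(P|_{L_{i+1}})$. Let $L'$ be the $(n+1)$-skeleton of their union. Then $P|_{L'}\to Z$ is an isomorphism on $H_j$ for $j\le n$.

A countable finite dimensional CW complex is homotopy equivalent to a locally finite simplicial complex of finite dimension \cite{Wh}, and hence to an open subset $U$ of a Euclidean space. The pull-back of $P|_{L'}$ to $U$ is isomorphic to a smooth principal $G$-bundle \cite{MW}. Its total space is the required manifold.

For the last assertion, a map of Borel constructions over $BG$ lifts to a $G$-map $EG\times Y\to EG\times X$. Take $Z=EG\times Y$. \qed

\section{Signature twisted by line bundles of small curvature}

Here $G$ is a unimodular group. We use projective actions on line bundles of small curvature, as in \cite{Ma,Fu16}; compare also \cite{HaSc,ABES}.

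We need the following form of Wang's theorem \cite{Wa}. Let a unimodular group act properly, co-compactly and isometrically on an oriented even-dimensional manifold $W$. The $L^2$-index of an invariant twisted signature operator vanishes if its index in $K_0$ of the maximal group $C^*$-algebra does. Moreover, the $L^2$-index is the integral over $W$ of a cut-off function times the Atiyah--Singer integrand.

\begin{proof}[Proof of Corollary \ref{CorD}]
\emph{Reductions.} The $2$-forms in the definition of $\Lambda(X)$ form a vector space. It contains the product of any two invariant exact $1$-forms $d\varphi_1,d\varphi_2$. Indeed, $g^*\varphi_1-\varphi_1$ is constant, so we may take $\eta=\varphi_1d\varphi_2$.

If $n$ is odd, replace $X,Y,G,\omega$ by $X\times\R$, $Y\times\R$, $G\times\Z$, $\omega\wedge dx$. Theorem \ref{ThmA} still applies, since $f$ is a real homology equivalence. So we may assume that $n$ is even, and then only forms of even degree contribute. By polarization, it suffices to treat the powers of a single invariant $2$-form $\omega=d\eta$ with all $g^*\eta-\eta$ exact.

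\emph{A family of extensions.} Fix $x_0\in X$ and define $\psi_g$ by $d\psi_g=g^*\eta-\eta$ and $\psi_g(x_0)=0$. Then
\[
\sigma(g,g')=\psi_g\circ g'+\psi_{g'}-\psi_{gg'}
\]
is constant on $X$ and is a continuous real $2$-cocycle. For $t\in[0,1]$ let $G_t=G\times U(1)$, with product
\[
(g,z)(g',z')=(gg',\,zz'e^{it\sigma(g,g')}).
\]
The product measure is bi-invariant, so $G_t$ is unimodular. It acts on $L_t=X\times\C$ by $(g,z)(x,\zeta)=(gx,ze^{it\psi_g(x)}\zeta)$, and this action preserves the connection $d-it\eta$.

Put $W=X\sqcup(-Y)$, and extend $L_t$ and $\omega$ to $W$ by pulling back along $f$. The groups $G_t$ form a groupoid $\mathcal G$ over $[0,1]$, which acts properly and co-compactly on $[0,1]\times W$. By Lemma \ref{LemAnalysis}, the signature operators twisted by $L_t$ define a class $\xi\in K_0(C^*(\mathcal G))$. Its restriction to $t$ is the corresponding $G_t$-index.

At $t=0$ this restriction is the external product of $\ind_G(\partial_W)$ with a character of $U(1)$. It is zero by Theorem \ref{ThmA}. For closed $I\subset[0,1]$, the maximal algebra $C^*(\mathcal G|_I)$ is the quotient of $C^*(\mathcal G)$ by the ideal generated by $C_0([0,1]\setminus I)$. Hence
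\[
C^*(G_0)=\varinjlim_{\ep\to0}C^*(\mathcal G|_{[0,\ep]}).
\]
By continuity of $K$-theory, $\xi$ vanishes over some interval $[0,\ep]$ with $\ep>0$. Wang's theorem for $G_t$ now gives
\[
\int_Wc_W\,\mathcal L(TW)\wedge e^{t\omega/\pi}=0\qquad\text{for }0\le t\le\ep .
\]
The left side is a polynomial in $t$, so all its coefficients vanish. This is the assertion for every power of $\omega$.
\end{proof}

\begin{rem}\label{RemVanEst}
Put $c_g(x)=c_X(g^{-1}x)$. The van Est map
\[
z\longmapsto\int_{G^{k+1}}z(g_0,\dots,g_k)\,c_{g_0}\,dc_{g_1}\wedge\dots\wedge dc_{g_k}\ dg_0\cdots dg_k
\]
is an equivariant chain map from the complex of all continuous functions on the $G^{k+1}$ to $\Omega(X)$; compare \cite{PP}. The first complex is exact in positive degrees. So an invariant $1$-cocycle maps to an exact form. An invariant $2$-cocycle is the coboundary of some $y$, and each $gy-y$ is a cocycle, hence a coboundary. In both cases the image lies in $\Lambda(X)$. Thus Corollary \ref{CorD} covers the whole subring of the continuous cohomology of $G$ generated in degrees $1$ and $2$.
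\end{rem}

\end{document}
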